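\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Periodic billiard trajectories from the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karasev's theorem that a smooth convex body in $\mathbb R^d$ has at least $(d-2)(p-1)+2$ periodic billiard trajectories with a prime number $p$ of reflections. No cohomology is computed. The bound comes from the Borsuk--Ulam theorem on the sphere of $p$-tuples of vectors with zero sum.
\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing the terms. Throughout, $T\subset\mathbb R^d$ is a compact convex set with nonempty interior and smooth boundary. It need not be strictly convex.

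\begin{defn}
A \emph{periodic billiard trajectory of length $p$} in $T$ is a sequence $(x_1,\ldots,x_p)$ of points of $\partial T$, indexed modulo $p$, such that for every $i$ we have $x_i\ne x_{i+1}$, and the reflection in the tangent hyperplane at $x_i$ takes the direction of $x_i-x_{i-1}$ to the direction of $x_{i+1}-x_i$.
\end{defn}

\begin{defn}
Two trajectories are \emph{distinct} if they are not related by a cyclic shift or a reversal of the indices, that is, by an element of the dihedral group $D_p$.
\end{defn}

Birkhoff~\cite{bir} counted such trajectories in the plane, and Kuiper~\cite{kui} found $d$ trajectories of length $2$ in $\mathbb R^d$. Longer trajectories in higher dimensions were studied by Babenko~\cite{bab}, Farber and Tabachnikov~\cite{ft}, and Farber~\cite{far}. Their estimates for prime length were improved by Karasev~\cite{kar}, whose theorem is the subject of this note.

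\begin{thm}
\label{main}
If $d\ge 3$ and $p$ is an odd prime, then every smooth convex body $T\subset\mathbb R^d$ has at least $(d-2)(p-1)+2$ distinct periodic billiard trajectories of length $p$.
\end{thm}

The proof in~\cite{kar} takes the cohomology ring of the space of inscribed polygons from~\cite{ft,far} and runs the spectral sequence of the $Z_p$-action. A related computation is used for Finsler billiards in~\cite{bhtz}.

The shortest earlier proof known to us, and the closest to ours, is due to Karasev and Volovikov~\cite[Corollary~5.10]{kv}. They start from the space of nonconstant $p$-tuples in a closed oriented manifold and remove the coincidences, using the subadditivity of genus. The genus of their starting space is estimated in~\cite{kargen} by means of an equivariant cohomological index, the Thom isomorphism and Poincar\'e duality. Both proofs handle polygons with short sides by~\cite[Proposition~4.1]{ft}.

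We keep the removal device of~\cite{kv} (Lemma~\ref{count} below), but start from an ordinary sphere, formed by the $p$-tuples of vectors in $\mathbb R^d$ with zero sum. Its genus is at least $d(p-1)$. Removing zero vectors costs $p-2$, and removing equal consecutive directions costs $p-2$ again. What is left projects radially to inscribed polygons, and
$$
d(p-1)-2(p-2)=(d-2)(p-1)+2.
$$
Short sides are handled by modifying the perimeter, which takes one compactness argument (Lemma~\ref{long}). The only result we quote is the classical Borsuk--Ulam theorem for $Z_p$.

\section{Genus of $Z_p$-spaces}

The group $Z_p$ of residues modulo a prime $p$ is given the discrete topology and acts on itself by translations. All equivariant maps are continuous. The following notion goes back to Krasnosel'skii and Schwarz; see~\cite{sch}.

\begin{defn}
An invariant subset of a $Z_p$-space is \emph{elementary} if it has an equivariant map to $Z_p$. The \emph{genus} $g(X)$ of a $Z_p$-space $X$ is the least number of elementary subsets covering $X$.
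\end{defn}

We do not require the subsets to be open. Taking preimages shows that $g(X)\le g(Y)$ whenever there is an equivariant map $X\to Y$.

We use the Borsuk--Ulam theorem in the following form, a special case of Dold's theorem~\cite{dold}, \cite[Theorem~6.2.6]{mat}.

\begin{thm}
\label{bu}
Let $S$ be the unit sphere of an $n$-dimensional orthogonal representation of $Z_p$. There is no equivariant map from $S$ to a finite free simplicial $Z_p$-complex of dimension less than $n-1$.
\end{thm}

It has a standard consequence.

\begin{lem}
\label{sphere}
For the same sphere, $g(S)\ge n$.
\end{lem}

\begin{proof}
Let $A\subseteq S$ be nonempty and elementary, and let $A_j$, $j\in Z_p$, be the fibers of its map to $Z_p$. The sets
$$
U_j=\{x\in S:\dist(x,A_j)<\dist(x,A_l)\ \text{for all}\ l\ne j\}
$$
are open, disjoint and cyclically permuted. Each $U_j$ contains $A_j$, since the fibers are closed in $A$. So $A$ lies in an open elementary set.

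A cover of $S$ by $k$ elementary sets may therefore be assumed open. An invariant partition of unity then gives an equivariant map from $S$ to the $k$-fold join $Z_p*\dots*Z_p$, a free complex of dimension $k-1$. By Theorem~\ref{bu}, $k\ge n$.
\end{proof}

The next lemma is a form of the argument in~\cite[Section~5]{kv}.

\begin{lem}
\label{count}
Let $C_i$, $i\in Z_p$, be closed subsets of a $Z_p$-space, and let the generator $1\in Z_p$ take $C_i$ to $C_{i+1}$. For $0<k<p$, the set $X_k$ of points lying in exactly $k$ of the $C_i$ is elementary.
\end{lem}

\begin{proof}
Put $I(x)=\{i:x\in C_i\}$. Since the $C_i$ are closed, $I(y)\subseteq I(x)$ for $y$ near $x$, so $I$ is locally constant on $X_k$. As $k$ is invertible modulo $p$, we can send $x\in X_k$ to the mean $k^{-1}\sum_{i\in I(x)}i\in Z_p$. This map is equivariant.
\end{proof}

\section{Lyusternik--Schnirelmann theory}

The genus bounds the number of critical values from below. This is classical, and we include a proof of the version we need.

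\begin{lem}
\label{ls}
Let $Z_p$ act freely and smoothly on a manifold $M$ without boundary. Let $F:M\to\mathbb R$ be a smooth invariant function with finitely many critical points, such that all the sets $\{F\ge c\}$ are compact. Then $F$ has at least $g(M)$ critical values.
\end{lem}

\begin{proof}
Let $\Phi_t$ be the ascending gradient flow of $F$ in an invariant metric. The forward orbit of a point $x$ stays in the compact set $\{F\ge F(x)\}$, so it exists for all $t\ge0$. Its limit set is connected and consists of critical points, hence it is a single point $\omega(x)$. The invariant sets
$$
M_c=\{x\in M:F(\omega(x))=c\},
$$
one for each critical value $c$, cover $M$. The critical set is a finite union of free orbits, so it maps equivariantly to $Z_p$. Thus it suffices to show that the equivariant map $\omega$ is locally constant on $M_c$, for then $M_c$ is elementary.

Let $x\in M_c$, and let $B$ be a small closed ball about $\omega(x)$ containing no other critical point. By compactness there is $\delta>0$ with $F(\Phi_1z)\ge F(z)+\delta$ for all $z\in\partial B$. Choose $t$ so that $\Phi_tx$ is interior to $B$ and $F(\Phi_tx)>c-\delta$. Both conditions also hold for every $y\in M_c$ near $x$. The orbit of such a point $y$ cannot meet $\partial B$ after time $t$, because $F$ would then rise above $c$. Hence $\omega(y)=\omega(x)$.
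\end{proof}

\section{The configuration space}

As in~\cite{ft}, inscribed polygons form the manifold
$$
G(\partial T,p)=\{(x_1,\ldots,x_p)\in(\partial T)^p: x_i\ne x_{i+1}\ \text{for all}\ i\in Z_p\}.
$$
The group $Z_p$ acts on it by cyclic shifts, and the action is free because $p$ is prime.

\begin{thm}
\label{genus}
$g(G(\partial T,p))\ge(d-2)(p-1)+2$.
\end{thm}

\begin{proof}
Place the origin inside $T$, and let $\rho:\mathbb R^d\setminus\{0\}\to\partial T$ be the radial projection. Let $S$ be the unit sphere of the $d(p-1)$-dimensional space
$$
\{(z_1,\ldots,z_p)\in(\mathbb R^d)^p: z_1+\dots+z_p=0\},
$$
with $Z_p$ acting by cyclic shifts. We divide $S$ into three invariant parts.

First take the tuples in which some $z_i$ is zero. Since the sum vanishes, at least two of the vectors are nonzero, so the number of zeros is one of $1,\ldots,p-2$. By Lemma~\ref{count} with $C_i=\{z_i=0\}$, this part is covered by $p-2$ elementary sets.

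Next take the tuples without zeros in which $\rho(z_i)=\rho(z_{i+1})$ for some $i$. If $p-1$ of these equalities held, all the vectors would point in one direction and their sum could not vanish. So the number of equalities is one of $1,\ldots,p-2$. Apply Lemma~\ref{count} in the space of tuples without zeros, with $C_i=\{\rho(z_i)=\rho(z_{i+1})\}$. This part too is covered by $p-2$ elementary sets.

The rest of $S$ is mapped equivariantly to $G(\partial T,p)$ by $z\mapsto(\rho(z_1),\ldots,\rho(z_p))$. Lemma~\ref{sphere} now gives
$$
d(p-1)\le g(S)\le 2(p-2)+g(G(\partial T,p)),
$$
which is the required inequality.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The perimeter does not satisfy the compactness condition of Lemma~\ref{ls}, so we add a barrier against short sides. For each $\varepsilon>0$ choose a smooth concave function $\varphi_\varepsilon$ on $(0,\infty)$ with
$$
\varphi_\varepsilon(t)=t\quad\text{for}\ t\ge\varepsilon,\qquad \varphi_\varepsilon(t)\to-\infty\quad\text{as}\ t\to0.
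$$
Then $\varphi_\varepsilon(t)\le t$, and $\varphi_\varepsilon'$ is positive and nonincreasing. Define an invariant function on $G(\partial T,p)$ by
$$
F_\varepsilon(x)=\sum_{i=1}^p\varphi_\varepsilon(|x_{i+1}-x_i|).
$$
Each term is at most $\diam T$. Hence on $\{F_\varepsilon\ge c\}$ the side lengths are bounded away from zero, and this set is compact.

Put
$$
v_i=\varphi_\varepsilon'(|x_{i+1}-x_i|)\,\frac{x_{i+1}-x_i}{|x_{i+1}-x_i|}.
$$
Differentiating in $x_i$, we see that $x$ is a critical point of $F_\varepsilon$ exactly when
\begin{equation}
\label{crit}
v_{i-1}-v_i\ \text{is normal to}\ \partial T\ \text{at}\ x_i\ \text{for every}\ i.
\end{equation}

\begin{lem}
\label{long}
If $\varepsilon$ is small enough, then at every critical point of $F_\varepsilon$ all sides are longer than $\varepsilon$.
\end{lem}

\begin{proof}
Otherwise there are critical points, for a sequence $\varepsilon\to0$, whose shortest side has length at most $\varepsilon$. After a cyclic shift this side is $x_1x_2$. Since $\varphi_\varepsilon'$ is nonincreasing, $|v_i|\le|v_1|$ for all $i$. Pass to a subsequence along which $x_i\to a_i$ and $v_i/|v_1|\to w_i$. In the limit:
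\begin{itemize}
\item $|w_i|\le|w_1|=1$;
\item $w_{i-1}-w_i$ is normal to $\partial T$ at $a_i$;
\item if $w_i\ne0$, then $a_{i+1}-a_i$ is a multiple of $w_i$.
\end{itemize}
The chords $x_1x_2$ shrink to the point $a_1=a_2$, so their limit direction $w_1$ is parallel to the tangent hyperplane $H$ at that point.

Suppose that $a_i\in H$ and $w_{i-1}=w_1$, as is the case for $i=2$. Since $H$ supports $T$, it is also the tangent hyperplane at $a_i$. So $w_i-w_1$ is orthogonal to $w_1$, and
$$
1\ge|w_i|^2=1+|w_i-w_1|^2.
$$
Thus $w_i=w_1$, and consequently $a_{i+1}\in H$. By induction all the $w_i$ equal $w_1$. Far along the subsequence we then have $\langle x_{i+1}-x_i,w_1\rangle>0$ for every $i$. This is impossible, because these numbers add up to zero.
\end{proof}

Fix $\varepsilon$ as in the lemma, and let $x$ be a critical point of $F_\varepsilon$. Then $F_\varepsilon(x)$ is the perimeter of $x$, and the $v_i$ are the unit vectors along its sides. By~\eqref{crit}, $v_{i-1}$ and $v_i$ have the same tangential component at $x_i$, so their normal components have the same absolute value. For the outer normal $\nu$ at $x_i$, convexity gives $\langle v_{i-1},\nu\rangle\ge0\ge\langle v_i,\nu\rangle$. Hence the normal components are opposite, and $x$ is a billiard trajectory.

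None of its sides is tangent to $\partial T$. Indeed, if $x_1x_2$ lay in a tangent hyperplane $H$, the induction above, with $a_i=x_i$ and $w_i=v_i$, would make all the $v_i$ equal.

If $T$ has infinitely many trajectories of length $p$, we are done. If not, $F_\varepsilon$ has finitely many critical points. By Lemma~\ref{ls} and Theorem~\ref{genus} it has at least $(d-2)(p-1)+2$ critical values. These values are perimeters of billiard trajectories of length $p$. The perimeter is $D_p$-invariant, so trajectories with different perimeters are distinct. \qed

\medskip

Barrier terms are a familiar tool in variational problems; for a different use in billiards see~\cite{bg}. Lemma~\ref{long} is in the spirit of~\cite[Section~4]{ft} and~\cite[Section~2]{bhtz}, where shortness passes from one side to the next by curvature estimates. That a trajectory with a side on $\partial T$ would have to be collinear was observed in~\cite{kar}.

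\section{Conclusion}

The proof shows that if the trajectories of length $p$ are finite in number, they have at least $(d-2)(p-1)+2$ different perimeters. It also applies to $d=2$ and to $p=2$. In the latter case nothing is removed from the sphere $S$, and we recover Kuiper's bound $d$ for smooth bodies.

It is enough for $\partial T$ to be of class $C^1$. Higher smoothness was used only to form the gradient flow in Lemma~\ref{ls}. For a $C^1$ boundary, radial projection turns $F_\varepsilon$ into a $C^1$ function $F$ on the smooth manifold $G(S^{d-1},p)$. The proof of Lemma~\ref{ls} works unchanged with any smooth invariant vector field $\xi$ that vanishes at the critical points and has $dF(\xi)>0$ elsewhere. To build one, take for each regular point a smooth field, compactly supported among the regular points, on which $dF$ is nonnegative everywhere and positive near that point. Countably many of these neighborhoods cover the regular points. Add the corresponding fields with rapidly decreasing positive weights, and average over $Z_p$.

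\begin{thebibliography}{99}

\bibitem{bab}
I.K.~Babenko, Periodic trajectories in three-dimensional Birkhoff billiards, Math. USSR-Sb. 71 (1992), 1--13.

\bibitem{bg}
V.~Benci, F.~Giannoni, Periodic bounce trajectories with a low number of bounce points, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 73--93.

\bibitem{bir}
G.D.~Birkhoff, On the periodic motions of dynamical systems, Acta Math. 50 (1927), 359--379.

\bibitem{bhtz}
P.V.M.~Blagojevi\'c, M.~Harrison, S.~Tabachnikov, G.M.~Ziegler, Counting periodic trajectories of Finsler billiards, SIGMA 16 (2020), 022.

\bibitem{dold}
A.~Dold, Simple proofs of some Borsuk--Ulam results, Contemp. Math. 19 (1983), 65--69.

\bibitem{far}
M.~Farber, Topology of billiard problems, II, Duke Math. J. 115 (2002), 587--621.

\bibitem{ft}
M.~Farber, S.~Tabachnikov, Topology of cyclic configuration spaces and periodic trajectories of multi-dimensional billiards, Topology 41 (2002), 553--589.

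\bibitem{kar}
R.N.~Karasev, Periodic billiard trajectories in smooth convex bodies, Geom. Funct. Anal. 19 (2009), 423--428; arXiv:0905.1761.

\bibitem{kargen}
R.N.~Karasev, The genus and the category of configuration spaces, Topology Appl. 156 (2009), 2406--2415; arXiv:0905.0555.

\bibitem{kv}
R.N.~Karasev, A.Yu.~Volovikov, Configuration-like spaces and coincidences of maps on orbits, Algebr. Geom. Topol. 11 (2011), 1033--1052; arXiv:0911.4338.

\bibitem{kui}
N.H.~Kuiper, Double normals of convex bodies, Israel J. Math. 2 (1964), 71--80.

\bibitem{mat}
J.~Matou\v{s}ek, Using the Borsuk--Ulam Theorem, Springer, 2003.

\bibitem{sch}
A.S.~Schwarz, The genus of a fiber space, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\end{thebibliography}

\end{document}
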